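\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\conn}{\longrightarrow}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mL}{{\mathbb L}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pc}{p_\mathrm{c}}

\title{Hyperscaling for planar oriented percolation without box crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nearest-neighbor oriented percolation in $1+1$ dimensions, let $\theta_t$
be the probability that the cluster of the origin reaches time $t$, and let
$\chi_t$ and $\xi_t$ be its mean size and gyration radius at that time.  Sakai
proved that $\chi_t\ge K\xi_t\theta_t^2$ at the critical point, and deduced the
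hyperscaling equality $\nu=\eta+2\rho$ whenever two of the three exponents
exist.  His proof rests on the box-crossing theorem of Duminil-Copin, Tassion
and Teixeira.  We give a short proof whose only outside input is the Harris
inequality.  It works at every value of the percolation parameter, with
$K=1/16$.  The idea is that the two-point function, divided by its central
value, is submultiplicative in space.  This comes from a comparison of extreme
paths due to Gray and to Andjel and Gray, and we prove the case we need in full.
\end{abstract}

\section{Introduction and the main results}
Oriented percolation is one of the simplest models of a population that may
either spread or die out.  At the transition between the two regimes,
hyperscaling predicts that, in low dimensions, the mean size of the population
is determined by its spatial extent and its chance of survival.  Sakai
\cite{s18} confirmed this in one spatial dimension.  The purpose of this note is
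to show that his theorem is a consequence of planarity and symmetry, and needs
no information about the critical point.

The vertex set is
$\mL^d=\{(x,t)\in\Z^d\times\Z_+:\|x\|_1+t\in2\Z\}$.  A bond leads from $(x,t)$
to $(y,t+1)$ whenever $\|x-y\|_1=1$.  Under $\mP_p$, with expectation $\mE_p$,
the bonds are occupied independently with probability $p$.  We write
$(x,s)\conn(y,t)$ if an oriented path of occupied bonds, possibly of length
zero, leads from $(x,s)$ to $(y,t)$.  A time in place of a vertex stands for
``some vertex at that time''.  With $o$ the origin of $\Z^d$ and $|\cdot|$ the
Euclidean norm, the two-point function and the survival probability are
\begin{align}
\tau(x,t)=\mP_p\big((o,0)\conn(x,t)\big),&&
\theta_t=\mP_p\big((o,0)\conn t\big),
\end{align}
where $\tau=0$ off $\mL^d$.  The mean size and the gyration radius are given by
\begin{align}
\chi_t=\sum_x\tau(x,t),&&
\xi_t^2=\frac1{\chi_t}\sum_x|x|^2\tau(x,t).
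\end{align}
We take $p>0$ throughout, so that $\xi_t$ is defined.

The critical point $\pc=\inf\{p:\lim_t\theta_t>0\}$ is positive, since
$\theta_t\le(2dp)^t$.  Write $g_t\approx t^c$ if $\log g_t/\log t\to c$ as
$t\to\infty$.  The critical exponents $\rho,\eta,\nu$, when they exist, are
defined by
\begin{align}
\theta_t\approx t^{-\rho},&&\chi_t\approx t^\eta,&&\xi_t\approx t^\nu&&
\text{at }p=\pc.
\end{align}
Their values for $d=1$ are known only numerically: $\rho\simeq0.1595$,
$\eta\simeq0.3137$ and $\nu\simeq0.6326$ (see \cite{o04}).

We prove \cite[Theorem~1.1]{s18} in the following form.

\begin{thm}\label{thm:main}
\begin{enumerate}[(i)]
\item
For all $d\ge1$, $p\in(0,1]$ and $t\in\N$,
\begin{align}\label{eq:upper}
\chi_t\le\frac43(4\xi_t+1)^d\,
 \theta_{\lfloor t/2\rfloor}\theta_{\lceil t/2\rceil}.
\end{align}
Consequently, if $\rho,\eta,\nu$ exist, then $d\nu\ge\eta+2\rho$.
\item
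Let $d=1$.  For all $p\in(0,1]$ and $t\in\N$,
\begin{align}\label{eq:lower}
\chi_t\ge\frac1{16}\,\xi_t\,\theta_t^2.
\end{align}
Consequently, if two of $\rho,\eta,\nu$ exist, then so does the third, and
\begin{align}\label{eq:hyper}
\nu=\eta+2\rho.
\end{align}
\end{enumerate}
\end{thm}

\paragraph{Remark:}
\begin{enumerate}
\item
Part (i) and its proof by Chebyshev's inequality are Sakai's \cite{s02,s18},
and are included for completeness.  In \cite{s18}, integer parts are suppressed
and the last two factors of \eqref{eq:upper} are written $\theta_{t/2}^2$.
\item
The substance of the theorem is part (ii).  In \cite{s18} it is proved at
$p=\pc$, with a constant that depends on the box-crossing theorem
\cite[Theorem~1.3]{dctt17}.  That theorem supplies a width $w_t$ at which
horizontal and vertical crossing probabilities stay away from 0 and 1.  It is
obtained from an oriented Russo--Seymour--Welsh theorem together with
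finite-size criteria for both phases.  Sakai then glues crossings to show that
$\tau(x,t)/\theta_t^2$ is bounded below for $|x|\le w_t/2$ and decays
exponentially in $|x|/w_t$.

The proof below uses none of these steps, and has no auxiliary length scale.
We bound $\tau(\cdot,t)$ from below at a single central point, where symmetry
forces two paths to meet.  Submultiplicativity in space then controls the
second moment directly.  This is why \eqref{eq:lower} holds for all $p$ with an
explicit constant.  We do not recover the other consequences of box crossing,
such as the polynomial upper bound on $\theta_t$ in \cite{dctt17}.
\item
The tools we use are known.  The stochastic ordering of leftmost and rightmost
paths in the proof of Lemma~\ref{lmm:main}(ii) is a special case of a result
stated by Gray \cite{g91} for the contact process and proved by Andjel and Gray
\cite[Theorem~1.1 and Corollary~1.1]{ag16}.  They apply it to the monotonicity
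of $\tau(x,t)$ in $|x|$ (see also \cite{as08}).  Our proof of this case
resamples the bonds on one side of an extreme path.  That device is due to van
den Berg, H\"aggstr\"om and Kahn \cite[Section~3.1]{bhk06}, and a Markov-chain
proof of the ordering already appears in \cite[Section~4]{ag16}.  We phrase the
argument as a maximum principle.  Lemma~\ref{lmm:main}(i) is a standard
path-crossing argument (cf.\ \cite{d84}), and \eqref{eq:moment} is a version of
the familiar bound on the variance of a log-concave distribution in terms of
its maximum (see, e.g., \cite{bmm22}).  The contribution of this note is the
observation that these facts suffice for hyperscaling.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}
We will use time reversal twice.  For $(x,t)\in\mL^d$, the map
$(y,s)\mapsto(x-y,t-s)$ preserves the part of $\mL^d$ between times $0$ and $t$
and reverses its bonds.  Hence
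\begin{align}\label{eq:reverse}
\mP_p\big(s\conn(x,t)\big)=\theta_{t-s}\qquad(0\le s\le t).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $s=\lfloor t/2\rfloor$.  The event $(o,0)\conn(x,t)$ implies the two
independent events $(o,0)\conn s$ and $s\conn(x,t)$, so
$\tau(x,t)\le\theta_s\theta_{t-s}$.  Chebyshev's inequality for the
distribution $\tau(\cdot,t)/\chi_t$ now gives \eqref{eq:upper}:
\begin{align}
\frac34\chi_t\le\sum_{x:|x|\le2\xi_t}\tau(x,t)
 \le(4\xi_t+1)^d\,\theta_s\theta_{t-s}.
\end{align}
To pass to exponents, we check that $\xi_t\ge1$.  Considering the last bond of
a path, we have
\begin{align}
\tau(o,t)\le p\sum_{|e|=1}\tau(e,t-1)\le\sum_{|e|=1}\tau(2e,t),
\end{align}
and therefore $\sum_x(|x|^2-1)\tau(x,t)\ge0$.  Thus $4\xi_t+1\le5\xi_t$, and
taking logarithms in \eqref{eq:upper} at $p=\pc$ yields $\eta\le d\nu-2\rho$.
\end{proof}

From now on $d=1$.  Given $p\in(0,1]$ and $t\in\N$, let $\sigma\in\{0,1\}$ have
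the parity of $t$.  The vertices at time $t$ are at the positions
$\pm(\sigma+2n)$, $n\ge0$, and we set
\begin{align}
f_n=\tau(\sigma+2n,t)=\tau(-\sigma-2n,t).
\end{align}
Part (ii) of the theorem comes from two properties of this sequence.

\begin{lmm}\label{lmm:main}
\begin{enumerate}[(i)]
\item
$f_0\ge\frac14\theta_t^2$.
\item
$f_0f_{j+k}\le f_jf_k$ for all integers $j,k\ge0$.
\end{enumerate}
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) assuming
Lemma~\ref{lmm:main}]
There are $\binom{n+2}2$ triples of nonnegative integers with sum $n$, and
$(\sigma+2n)^2\le8\binom{n+2}2$.  Applying Lemma~\ref{lmm:main}(ii) twice, and
then $\sum_nf_n\le\chi_t$, we get
\begin{align}\label{eq:moment}
f_0^2\,\chi_t\,\xi_t^2=2f_0^2\sum_{n\ge0}(\sigma+2n)^2f_n
 &\le16\sum_{i,j,k\ge0}f_0^2f_{i+j+k}\nonumber\\
 &\le16\sum_{i,j,k\ge0}f_if_jf_k\le16\chi_t^3.
\end{align}
So $\chi_t\ge\frac14f_0\xi_t$, and Lemma~\ref{lmm:main}(i) gives
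\eqref{eq:lower}.

For the exponents, combine \eqref{eq:upper}, \eqref{eq:lower} and $\xi_t\ge1$
at $p=\pc$:
\begin{align}\label{eq:twosided}
\frac1{16}\theta_t^2\le\frac{\chi_t}{\xi_t}
 \le\frac{20}3\theta_{\lfloor t/2\rfloor}\theta_{\lceil t/2\rceil}.
\end{align}
If $\rho$ exists, then $\chi_t/\xi_t\approx t^{-2\rho}$, so the existence of
either of $\eta,\nu$ gives that of the other, together with \eqref{eq:hyper}.
If $\eta$ and $\nu$ exist, we use \eqref{eq:twosided} in the form
$\frac3{20}\chi_{2t}/\xi_{2t}\le\theta_t^2\le16\chi_t/\xi_t$ to get
$\theta_t^2\approx t^{\eta-\nu}$.  Then $\rho$ exists and \eqref{eq:hyper}
holds.
\end{proof}

It remains to prove the lemma.  A \emph{path} will now always run from time $0$
to time $t$.  We regard it both as a sequence of positions
$\gamma=(\gamma_0,\dots,\gamma_t)$ and as a set of $t$ bonds, and call it
occupied if all these bonds are.  The symbols $\le,\wedge,\vee$ denote the
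pointwise order, minimum and maximum of sequences, while $\subset,\cap,\cup$
refer to sets of bonds.  Planarity enters through two facts about paths
$\alpha,\beta,\gamma$:
\begin{gather}
\alpha\wedge\beta\text{ and }\alpha\vee\beta\text{ are paths contained in }
 \alpha\cup\beta,\label{eq:lattice}\\
\alpha\le\gamma\le\beta\quad\text{implies}\quad\alpha\cap\beta\subset\gamma.
 \label{eq:squeeze}
\end{gather}
For \eqref{eq:lattice}, note that $\alpha_s-\beta_s$ is even and changes by at
most 2 in one step.  So, in each step, one of the two paths is weakly to the
left of the other at both ends.  For \eqref{eq:squeeze}, note that $\gamma$
agrees with $\alpha$ and $\beta$ at every time at which these two agree.

\begin{proof}[Proof of Lemma~\ref{lmm:main}(i)]
Consider the increasing events
\begin{align}
A=\bigcup_{z\ge\sigma}\{(0,0)\conn(z,t)\},&&
B=\bigcup_{z\ge\sigma}\{(z,0)\conn(\sigma,t)\}.
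\end{align}
Reflection about $0$ shows that $\mP_p(A)\ge\theta_t/2$.  Reflection about
$\sigma$ and \eqref{eq:reverse} show that $\mP_p(B)\ge\theta_t/2$.  If occupied
paths $\alpha$ and $\beta$ realize $A$ and $B$, then $\alpha\wedge\beta$ is an
occupied path from $(0,0)$ to $(\sigma,t)$, by \eqref{eq:lattice}.  The Harris
inequality \cite{h60}, which states that increasing events are nonnegatively
correlated under a product measure, gives
$f_0\ge\mP_p(A\cap B)\ge\mP_p(A)\,\mP_p(B)\ge\theta_t^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:main}(ii)]
We may assume that $j,k\ge1$ and $f_0f_{j+k}>0$.  Take two starting positions
$a<b$ and two final positions $x<y$:
\begin{align}
a=-2j,&&b=0,&&x=\sigma,&&y=\sigma+2k.
\end{align}
For $u\in\{a,b\}$, let $\Gamma_u$ be the set of paths from $(u,0)$ to $(x,t)$
or $(y,t)$, and let $\Gamma=\Gamma_a\cup\Gamma_b$.  These three finite sets are
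closed under $\wedge$ and $\vee$.  Let $Z_u>0$ be the probability that some
path in $\Gamma_u$ is occupied.  On that event, by \eqref{eq:lattice},
$\Gamma_u$ has a leftmost (least) occupied path $L_u$ and a rightmost
(greatest) occupied path $R_u$.  Let $\ell_u$ and $r_u$ be their laws
conditioned on that event, viewed as probability measures on $\Gamma$.

Call $U\subset\Gamma$ an \emph{up-set} if $\gamma\in U$ and
$\gamma\le\gamma'\in\Gamma$ imply $\gamma'\in U$.  We claim that moving the
starting point to the right moves both extreme paths to the right:
\begin{align}\label{eq:order}
\ell_a(U)\le\ell_b(U)\quad\text{and}\quad r_a(U)\le r_b(U)
 \qquad\text{for every up-set }U.
\end{align}
This suffices.  Indeed, $R_u$ ends at $y$ exactly when $(u,0)\conn(y,t)$, and
$L_u$ ends at $x$ exactly when $(u,0)\conn(x,t)$.  So, for
$U=\{\gamma\in\Gamma:\gamma_t=y\}$, the two inequalities in \eqref{eq:order}
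become
\begin{align}
\frac{f_0}{Z_b}\le\frac{f_j}{Z_a},&&\frac{f_{j+k}}{Z_a}\le\frac{f_k}{Z_b},
\end{align}
and their product is the assertion of the lemma.

To prove \eqref{eq:order}, let $\omega$ be the set of occupied bonds.  Define a
random map $T_\omega:\Gamma\to\Gamma$ by letting $T_\omega\gamma$, for
$\gamma\in\Gamma_u$, be the rightmost path of $\Gamma_u$ contained in
$\omega\cup\gamma$.  It has two properties.
\begin{itemize}
\item
\emph{$T_\omega$ preserves the order.}  Let $\alpha\le\gamma$ in $\Gamma$, and
put $\beta=(T_\omega\alpha)\vee\gamma$.  This path belongs to $\Gamma$ and
starts where $\gamma$ does.  We have $\beta\subset\omega\cup\alpha\cup\gamma$
by \eqref{eq:lattice}, and $\alpha\cap\beta\subset\gamma$ by
\eqref{eq:squeeze}.  Hence $\beta\subset\omega\cup\gamma$, and so
$T_\omega\alpha\le\beta\le T_\omega\gamma$.
\item
\emph{On average, $T_\omega$ carries $\ell_u$ to $r_u$.}  Fix
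$\gamma\in\Gamma_u$.  The event $\{L_u=\gamma\}$ says that $\gamma$ is the only
occupied path $\alpha\le\gamma$ in $\Gamma_u$, so it depends only on the bonds
in $\bigcup_{\alpha\le\gamma}\alpha$.  The path $T_\omega\gamma$ is the
greatest $\beta\ge\gamma$ in $\Gamma_u$ with
$\beta\setminus\gamma\subset\omega$, so it depends only on the bonds in
$\bigcup_{\beta\ge\gamma}(\beta\setminus\gamma)$.  These two sets of bonds are
disjoint by \eqref{eq:squeeze}.  Since $R_u=T_\omega\gamma$ on
$\{L_u=\gamma\}$, independence gives, for every $U\subset\Gamma$,
\begin{align}\label{eq:resample}
r_u(U)=\sum_{\gamma\in\Gamma_u}\frac{\mP_p(L_u=\gamma)}{Z_u}\,
 \mP_p(T_\omega\gamma\in U)=\mE_p\big[\ell_u(T_\omega^{-1}U)\big].
\end{align}
\end{itemize}

Now let $\Delta$ be the largest of the numbers $\ell_a(U)-\ell_b(U)$ and
$r_a(U)-r_b(U)$, as $U$ ranges over the up-sets.  If $U$ is an up-set, then so
is $T_\omega^{-1}U$, by the first property.  Therefore, for every $\omega$,
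\begin{align}\label{eq:defect}
\ell_a(T_\omega^{-1}U)-\ell_b(T_\omega^{-1}U)\le\Delta.
\end{align}
Let $\varepsilon>0$ be the probability that all paths in $\Gamma$ are occupied.
On that event $T_\omega$ maps the whole of $\Gamma_u$ to $\max\Gamma_u$.  Since
$\max\Gamma_a\le\max\Gamma=\max\Gamma_b$, the left-hand side of
\eqref{eq:defect} is then at most $0$.  Taking expectations and using
\eqref{eq:resample}, we obtain
\begin{align}
r_a(U)-r_b(U)\le(1-\varepsilon)\Delta.
\end{align}
The facts \eqref{eq:lattice}--\eqref{eq:squeeze} are symmetric between left and
right.  So the map that sends $\gamma\in\Gamma_u$ to the leftmost path of
$\Gamma_u$ in $\omega\cup\gamma$ also preserves the order, and on average it
carries $r_u$ to $\ell_u$.  As $\min\Gamma_a=\min\Gamma\le\min\Gamma_b$, the
same argument gives $\ell_a(U)-\ell_b(U)\le(1-\varepsilon)\Delta$.  Maximizing
over $U$, we conclude that $\Delta\le(1-\varepsilon)\Delta$.  Hence
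$\Delta\le0$, which is \eqref{eq:order}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag16}E.D. Andjel and L.F. Gray.
\newblock Extreme paths in oriented two-dimensional percolation.
\newblock \emph{J. Appl. Probab.}~\textbf{53} (2016): 369--380.
Numbering as in \texttt{arXiv:1411.0956}.

\bibitem{as08}E.D. Andjel and M. Sued.
\newblock An inequality for oriented 2-D percolation.
\newblock \emph{In and Out of Equilibrium 2} (Birkh\"auser, 2008): 21--30.

\bibitem{bhk06}J. van den Berg, O. H\"aggstr\"om and J. Kahn.
\newblock Proof of a conjecture of N.~Konno for the 1D contact process.
\newblock \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr.
Ser.~\textbf{48} (2006): 16--23. \texttt{arXiv:math/0608216}.

\bibitem{bmm22}S.G. Bobkov, A. Marsiglietti and J. Melbourne.
\newblock Concentration functions and entropy bounds for discrete log-concave
distributions.
\newblock \emph{Combin. Probab. Comput.}~\textbf{31} (2022): 54--72.
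\texttt{arXiv:2007.11030}.

\bibitem{dctt17}H. Duminil-Copin, V. Tassion and A. Teixeira.
\newblock The box-crossing property for critical two-dimensional oriented
percolation.
\newblock \emph{Probab. Theory Related Fields}~\textbf{171} (2018): 685--708.
\texttt{arXiv:1610.10018}.

\bibitem{d84}R. Durrett.
\newblock Oriented percolation in two dimensions.
\newblock \emph{Ann. Probab.}~\textbf{12} (1984): 999--1040.

\bibitem{g91}L.F. Gray.
\newblock Is the contact process dead?
\newblock \emph{Mathematics of Random Media}, Lectures in Appl.
Math.~\textbf{27} (Amer. Math. Soc., 1991): 19--29.

\bibitem{h60}T.E. Harris.
\newblock A lower bound for the critical probability in a certain percolation
process.
\newblock \emph{Proc. Cambridge Philos. Soc.}~\textbf{56} (1960): 13--20.

\bibitem{o04}G. \'Odor.
\newblock Universality classes in nonequilibrium lattice systems.
\newblock \emph{Rev. Mod. Phys.}~\textbf{76} (2004): 663--724.

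\bibitem{s02}A. Sakai.
\newblock Hyperscaling inequalities for the contact process and oriented
percolation.
\newblock \emph{J. Stat. Phys.}~\textbf{106} (2002): 201--211.

\bibitem{s18}A. Sakai.
\newblock Hyperscaling for oriented percolation in $1+1$ space-time dimensions.
\newblock \emph{J. Stat. Phys.}~\textbf{171} (2018): 462--469.
\texttt{arXiv:1709.08291}.
\end{thebibliography}
\end{document}
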